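\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Compact packings of the plane with many sizes of discs: undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packing of the plane by discs is compact if its contact graph is a
triangulation. Nine sets of two radii and 164 sets of three radii allow a
compact packing in which every size is present. We prove that no algorithm
can decide whether a given set of algebraic radii allows such a packing.
The same holds for periodic packings, and the number of sets of $n$ radii that
allow a periodic compact packing is not a computable function of $n$.
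\end{abstract}

\section{Introduction}

We call a packing of the plane by discs compact if the segments joining the
centers of tangent discs triangulate the plane. A set of radii
$r_1<\cdots<r_n=1$ is \emph{admissible} if some compact packing uses these
radii and no others, with every one of them present. It is
\emph{periodically admissible} if the packing can be taken doubly periodic.
Kennedy \cite{ken} found the nine admissible sets with $n=2$. Fernique,
Hashemi and Sizova \cite{fhs} found the 164 with $n=3$. Messerschmidt
\cite{mes} proved that there are finitely many for each $n$. In this paper we
ask whether the classification can be carried out for all $n$. We will prove
that it cannot.

\begin{theorem}\label{main}
No algorithm decides whether a given finite set of algebraic radii is
admissible. No algorithm decides whether it is periodically admissible.
\end{theorem}

\begin{theorem}\label{count}
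The number of periodically admissible sets of $n$ radii is not a computable
function of $n$. No computable function of $n$ bounds the least number of discs
per period that such a set requires.
\end{theorem}

It was observed in \cite{fhs} that deciding admissibility is a tiling problem
and might be hard for that reason. Fernique's survey \cite{fer} asks for the
number of admissible sets (Question 1) and raises the issue of decidability.
His Question 5 is a different problem from ours. It asks whether one can decide
if the radii allow \emph{some} compact packing other than the hexagonal one,
which need not use them all. We do not settle that question or his related
conjecture on aperiodic sets of discs. Our sets always allow periodic packings
that use some of the sizes.

Two difficulties separate discs from the tiles of the domino problem
\cite{ber}. The first is that radii cannot be prescribed. A triangulated patch
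determines its own shape, so two different patches almost never fit the same
boundary. We obtain patches that do fit by permuting M\"obius copies of fixed
pieces and by reflecting them in discs. Reflections of this kind are familiar
from the super-Apollonian group \cite{glmwy}. The second difficulty is that an
accidental relation among the angles could allow packings that we did not
intend. We exclude these by a counting argument. It uses the continued
fraction filling of a four-sided hole due to Brooks \cite{bro}.

\section{Tilings}

A \emph{tile system} is a finite graph without loops or isolated vertices,
whose vertices are called tiles. Each tile has two sides, and each side has an
integer label $m\ge2$. A tile with the largest label $M$ on one side must have
it on both. Two different tiles $a_0,a_1$ are marked, and $a_0$ has label $M$.
A \emph{column} is a doubly infinite vertical stack of tiles in which
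consecutive tiles are equal or adjacent. Each tile may be placed either way
round. A \emph{tiling} is a doubly infinite row of columns in which sides that
touch have equal labels.

Fix a finitely presented group $G$ with unsolvable word problem \cite{boo}.

\begin{lemma}\label{tiles}
From a word $u=u_1\cdots u_l$ one can compute a tile system with the following
properties. If some tiling contains both marked tiles, then $u=1$ in $G$. If
$u=1$, then some doubly periodic tiling contains both.
\end{lemma}

\pf Let $A$ consist of $1$, the generators and their inverses. Let $H$ be a
fixed large ball in $G$. Let $\Delta$ be the directed graph with arrows
$0\to1\to\cdots\to l+3\to l+1\to\top$. The labels are the triples
$(i,x,\epsilon)$ with $0\neq i\in\Delta$, $x\in A$, $\epsilon\in\{0,1\}$, and
one more label that replaces every triple with $i=0$. We number them so that
this last one is $M$. There are three families of tiles.
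\begin{itemize}
\item For each $i$ there is a start tile with both labels $(i,u_i,0)$, where
$u_i=1$ if $i\notin\{1,\dots,l\}$. Start tiles are adjacent as in $\Delta$.
\item End tiles are the same with every $u_i$ replaced by $1$.
\item Rewriting tiles $(i,x,y,h)$, with $h\in H$, have labels $(i,x,0)$ and
$(i,y,1)$. We require $x=y=h=1$ for $i=0,\top$. The tiles $(i,x,y,h)$ and
$(i',x',y',h')$ are adjacent if $i\to i'$ and $x'h'=hy'$ in $G$.
\end{itemize}
Delete isolated tiles. Mark the start tile at $0$ and the end tile at $\top$.

Suppose a tiling contains both. The vertex $i$ is constant along each row.
Read the labels on one side of a column from a row with $i=0$ to a row with
$i=\top$. Multiply by $x$ on following an arrow into a label $(i,x,\epsilon)$,
and by $x^{-1}$ on leaving that label against an arrow. The product is $u$ for
a start column and $1$ for an end column. On a side of a start column
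$\epsilon$ is constant. If it is constant on one side of a rewriting column,
then all its tiles with $i\ne0$ face the same way. So $\epsilon$ is constant on
the other side too, and the equations $x'h'=hy'$ show that both sides have the
same product. Hence $u=1$.

Conversely, let $u=1$. Pad $u$ with enough letters $1$. We can then reach
$11\cdots1$ by an even number of moves, each replacing a subword of bounded
length by one of the same length and value. The loop in $\Delta$ provides the
padding. Each move is a piece of a rewriting column, with $h$ the quotient of
the two prefixes. We get a rectangle with a start column on one side and an end
column on the other. Reflect it repeatedly in its boundary rows and columns.
\done

\begin{theorem}\label{sim}
From a tile system one can compute a finite set $\R$ of algebraic radii and two
elements $r,r'\in\R$ with the following property. There is a compact packing
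with radii in $\R$ in which $r$ and $r'$ both occur if and only if some tiling
contains both marked tiles. A doubly periodic tiling gives a doubly periodic
packing.
\end{theorem}

Either algorithm in theorem \ref{main}, applied to the rescaled subsets of $\R$
that contain $r$ and $r'$, would therefore solve the word problem in $G$. So
theorem \ref{main} follows. For theorem \ref{count}, consider the sets of $n$
radii that allow a periodic packing with at most $s$ discs per period. They
form a semialgebraic family, which is finite by \cite{mes}, so they can be
listed by Tarski's algorithm. If we could compute their total number, or a
bound on $s$, we could list all periodically admissible sets of $n$ radii.

The rest of the paper proves theorem \ref{sim}.

\section{The radii}\label{radii}

Half-planes count as discs of curvature $0$. To reflect in a disc means to
invert in its boundary.

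\head{The orders:}
Let $I$ consist of the tiles, the edges of the tile system and one more symbol
$d$, and put $K=|I|$. Number the tiles and the edges. For each edge $b$ and
tile $a\in b$, order $I$ as follows: $a$, $d$, the edges other than $b$, the
tiles other than $a$, and finally $b$. An initial segment $S$ of one of these
orders is a \emph{position}. If $i$ comes next in that order, then $(S,i)$ is a
\emph{step}. We need two facts.
\begin{itemize}
\item[(O1)] An order of $I$ made of steps begins with a tile $a$ and ends with
an edge containing $a$.
\item[(O2)] No two positions are complementary, except $\emptyset$ and $I$.
\end{itemize}
For (O1), look at the step that adds a second tile. Exactly one edge is then
missing, it contains $a$, and it can only be added last. For (O2), note that
every position other than $\emptyset$ and the single tiles contains $d$, and
only $I$ contains all the edges.

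\head{The cell:}
Join two vertices $E,E'$ to all vertices of a cycle $p_0,\dots,p_K$, and delete
the edges $p_{i-1}p_i$ for $1\le i\le K$. This leaves $K$ quadrilaterals. We
call them \emph{rooms} and index them by $I$. Inside each room erect a triangle
on each of the four edges, with a new vertex denoted by $z$. An octagon
remains. Its vertices are the \emph{frames} of the room.

In the octagon put a cycle of $8\nu$ \emph{rim hubs}, and join each frame to
$\nu+1$ consecutive ones. The eight rim hubs joined to two frames are
\emph{corner hubs}. Inside the rim put a square grid of side $2\nu q$, with one
diagonal in each square. Its vertices are \emph{inner hubs}. Join each rim hub
to $q+1$ consecutive boundary vertices of the grid. Here $q=300$, and $\nu$ is
a large absolute constant.

We now have a triangulation of the sphere. By the Koebe--Andreev--Thurston
theorem \cite{ste} it is the contact graph of a packing, unique up to M\"obius
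maps and reflections. Normalize it so that $p_0$ is the half-plane $\ell_1$
below height $0$, $p_K$ is the half-plane $\ell_2$ above height $2$, and $E,E'$
are the unit discs centered at $(0,1)$ and $(w,1)$.

For two discs at inversive distance $\delta$ put $\sigma=\sqrt{(1+\delta)/2}$,
so that tangency means $\sigma=1$. \emph{Open} every edge $e$ that has an inner
hub as an endpoint, by dropping its tangency condition. Let $X$ be a small
neighborhood of our packing among the normalized configurations that keep the
other tangencies. An infinitesimal motion that keeps all tangencies is
M\"obius, by the maximum principle for the radii. A triangulation with $V$
vertices has $3V-6$ edges, so the numbers $\sigma_e$ of the opened edges are
analytic coordinates on $X$.

In each triangle of three hubs insert the disc tangent to all three, and call
it a \emph{link}. An opened edge with $\sigma_e>1$ then lies in a four-sided
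hole, bounded by two hubs $T,T'$ and two links $L,L'$.

\head{The plugs:}
We fill such a hole by Brooks's procedure. Put $\sigma_1=\sigma(T,T')$,
$\sigma_0=\sigma(L,L')$ and $\cos\alpha_1=1/\sigma_1$. Make $T$ and $T'$
concentric. Two discs tangent to both, at an angle $2\beta$ apart, have
$\sigma=\sin\beta/\sin\alpha_1$. Starting from $L$, insert a chain of $n_1$
such discs through the neck between $T$ and $T'$, so that the last one almost
touches $L'$. Repeat in the remaining hole, with this nearly tangent pair in
the role of $T,T'$. After eight rounds we require that the last disc touch the
fourth side. Let $\sigma_{j+1}$ belong to the nearly tangent pair left by round
$j$, and put $\cos\alpha_j=1/\sigma_j$. The conditions are $\sigma_9=1$ and
\[
\arcsin(\sigma_{j-1}\sin\alpha_j)+n_j\alpha_j+\arcsin(\sigma_{j+1}\sin\alpha_j)
=\pi,\qquad 1\le j\le8 .
\]
In the unknowns $n_j\alpha_j$ this system is analytic in $\sigma_0$ and the
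$1/n_j$. Its Jacobian is the identity when all $1/n_j$ vanish. So for large $N$
and any \emph{code} $(n_1,\dots,n_8)$ of integers in $[N,2N]$, the hole is
filled exactly on a hypersurface
\begin{equation}\label{hyp}
\sigma_1=\Gamma(1/n_1,\dots,1/n_8,\sigma_0).
\end{equation}
Here $\Gamma$ is analytic and tends to $1$ in $C^1(\sigma_0)$ as $N\to\infty$.
Different codes give disjoint hypersurfaces, since $n_j$ is the number of discs
that fit in round $j$. We call the filling a \emph{plug}.

Choose a code for each opened edge. By the contraction principle the
hypersurfaces meet in a single point $x^*\in X$. At $x^*$ we have a
triangulated packing. The inner hubs, links and plug discs are its
\emph{interior discs}. Three mutually tangent discs, one of which is interior,
always bound an empty hole.

\head{The columns:}
Make $E$ and $E'$ concentric. Room $i$ then spans an angle $\omega_i$ between
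its two frames $p$. For a step $(S,i)$, rotate room $i$ until the angle from
$\ell_1$ to its lower frame is $\omega_S=\sum_{j\in S}\omega_j$. Call that frame
$p_S$. Every order made of steps gives a packing of the strip between $\ell_1$
and $\ell_2$, which we call a \emph{cell}. Any room of a cell may also be
flipped in the vertical line midway between $E$ and $E'$.

Let $C_j$ be the circle through the origin with center $(0,1/j)$. Thus $C_0$
bounds $\ell_1$ and $C_1$ bounds $E$. Let $\gamma_0$ be the identity, and let
$\gamma_j$ be $\gamma_{j-1}$ followed by reflection in $C_j$. Then $\gamma_j$
carries a cell into the region between $C_j$ and $C_{j+1}$. The \emph{poles}
$\gamma_j^{-1}(\infty)$ are, in order,
\begin{equation}\label{poles}
\infty,\ (0,1),\ (0,-1),\ (0,1/2),\ (0,-1/2),\dots
\end{equation}
There are corresponding maps on the right, with $E'$ in place of $E$.

Take a column of tiles $(a_t)$, and choose edges $b_t$ containing $a_t$ and
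$a_{t+1}$. Stack alternately the cell for $(a_t,b_t)$ and the upside down cell
for $(a_{t+1},b_t)$. Flip room $a_t$ if its tile is reversed. Consecutive cells
share the room next to their common line. If a cell has first room $a$ and the
left label of $a$ is $m$, put $k=2^m$ and add the copies of the cell under
$\gamma_1,\dots,\gamma_{k-1}$. Do the same on the right. Delete $\ell_2$, the
discs bounded by $C_0,\dots,C_{k-1}$, and their counterparts on the right. The
deleted discs are the \emph{mirrors}.

The left boundary is now a straight chain of discs, which we call a
\emph{wall}. Along one cell it consists of the disc bounded by $C_k$ and the
discs $\gamma_j(\ell_2)$ for $k>j\ge1$. Their curvatures are
\begin{equation}\label{wall}
k,\quad k(k-1),\quad (k-1)(k-2),\ \dots,\ 6,\ 2 .
\end{equation}
Adjacent wall discs are equal only where the wall crosses a line $\ell_1$ or
$\ell_2$. So a wall determines the lines and the labels.

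Some holes between the two walls must still be filled. A triangular hole with
one mirror side has merged with its reflection. The result is a M\"obius image
of a hole of the square lattice packing. We insert the disc tangent to all four
sides and call it a \emph{joint}. If the mirror is a half-plane and the other
sides have curvatures $\kappa,\kappa'$, then the joint has curvature
\begin{equation}\label{joint}
\tfrac12(\kappa+\kappa')+\sqrt{2\kappa\kappa'} .
\end{equation}

Holes with two mirror sides occur where a line meets a wall. After inversion
at that point, the merged hole is a half-strip closed by a row of $2k$ copies
of a frame $z$, each of diameter $1$. (For $\ell_2$ we have $k=2$.) A
half-strip of width $1$ needs no filling. Given a filling of width $e$, reflect
it in one side and add joints along that side. This gives a filling of width
$2e$. By induction and (\ref{joint}), the discs along a side have diameters
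$1,2,4,\dots,e$, and the new joints have diameters
\begin{equation}\label{fan}
4/7,\ 8/7,\ \dots,\ 2e/7,\quad\hbox{and}\quad 2e .
\end{equation}
We call the filling of width $2k$ a \emph{fan}.

The result is a \emph{model column}. Let $\R$ be the set of radii that occur in
model columns. It is finite. Let $r$ and $r'$ be the radii of an inner hub of
room $a_0$ and of room $a_1$, in position $\emptyset$. Model columns with
matching labels fit together along their walls. This proves the ``if'' part and
the last sentence of theorem \ref{sim}.

\head{Names:}
A \emph{placement} of a room is one of the rotations above followed by a left
or right $\gamma_j$. We identify placements that differ by an isometry of the
plane, so a flipped left copy is a right copy. A disc of a model column has a
\emph{name}, consisting of a \emph{base} disc and a placement. Its radius is a
function of the configuration. For large $N$, in every placement,
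\begin{itemize}
\item[(P)] links and plug discs are smaller than the hubs they touch.
\end{itemize}
Indeed, in the limit they lie in triangular holes bounded by those hubs.

A hub \emph{uses} itself, and a link uses its three hubs. A plug disc uses the
four hubs of the two triangles at its edge. A joint uses the hubs that it
touches. A disc that uses no hub is \emph{coarse}. The coarse discs are of four
kinds:
\begin{itemize}
\item copies of the frames $z$, and the discs in the holes cut off by them;
\item copies of the $p_S$;
\item discs whose radius is a nonconstant function of $w$ alone (copies of the
far disc $E$ or $E'$, and joints in copies of the hole beyond it);
\item wall discs, which are the only named discs of constant radius.
\end{itemize}
The coarse discs, the corner hubs and the joints that use a corner hub are
\emph{special}.

Each disc that is not special has a \emph{true sequence} of named neighbors.
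For an interior disc this is its sequence in the room. For a joint it consists
of two rim hubs and their mirror images. A rim hub has two true sequences. Both
contain its neighbors among the hubs and interior discs of the room. One is
completed by the frame. The other is completed by a joint, the mirror image of
the hub, and a second joint.

\section{Removing accidental relations}

Let three discs of curvatures $\kappa>0$ and $x,x'\ge0$ be mutually tangent. The
angle $\theta=\theta(\kappa;x,x')$ at the first satisfies
\begin{equation}\label{theta}
\sin^2\frac\theta2=\frac{\kappa^2}{(\kappa+x)(\kappa+x')},\qquad
\tan\frac\theta2=\frac{\kappa}{\sqrt Q},\qquad Q=\kappa x+\kappa x'+xx' .
\end{equation}
It is strictly decreasing in $x$ and $x'$. We consider three kinds of
\emph{relation}.
\begin{itemize}
\item[(R1)] Let $y$ be a named disc that is not special. Take a cyclic list of
named discs, at most six of which are plug discs with a base other than that of
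$y$. To each consecutive pair assign either the angle $\theta$ at $y$, or the
angle of an arc of the true sequence of $y$ that joins the pair. If $y$ is a
rim hub, we allow only the arc through the room between its two neighbors on
the rim. The relation says that these angles add up to $2\pi$.
\item[(R2)] Two named discs have the same radius.
\item[(R3)] Two sums of angles, each at most $2\pi$, are equal. Each angle is
either a $\theta$ of three special discs, or the angle at a copy of some $p_S$
between two special neighbors in a model column.
\end{itemize}
Let $\Phi$ be the set of plugs containing a disc mentioned in the relation. If
$y$ is an interior disc, we add the plugs containing its true neighbors. Let
$X_\Phi\subset X$ be the intersection of the hypersurfaces (\ref{hyp}) of these
plugs. The relation makes sense on $X_\Phi$.

\begin{lemma}\label{generic}
For large $N$ the codes can be chosen so that every relation that holds at
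$x^*$ holds on a neighborhood of $x^*$ in $X_\Phi$.
\end{lemma}

\pf In (R1), all listed discs but the six exceptions have radius at least a
fixed multiple of that of $y$. So all but twelve of the angles are bounded
below, and the list has bounded length. The sums in (R3) also have bounded
length. A plug disc is specified by its plug, placement, round and index in the
round. Hence there are $O(N^7)$ relations to consider.

Fix one, and fix the codes of the plugs in $\Phi$. Let $Z$ be the set of points
of $X_\Phi$ at which the relation holds without holding on a neighborhood. Each
plug disc is obtained from the sides of its hole by at most eight rotations
through bounded angles. Therefore, with the codes and indices treated as real
parameters, $Z$ belongs to one of finitely many families definable in the
o-minimal structure $\mathbb R_{\rm an}$. Every member of such a family is a
union of a bounded number of connected analytic manifolds \cite{vdm}. Since $Z$
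has empty interior, its dimension is less than the number $f$ of plugs outside
$\Phi$.

Take a plug outside $\Phi$. Each of these manifolds either lies in one of the
disjoint hypersurfaces of that plug, or meets each of them in a set of lower
dimension. So for all but $O(1)$ of its codes, intersecting $Z$ with the
hypersurface lowers the dimension or leaves the empty set. The intersections
again form a definable family, so we can repeat this. After $f$ steps nothing is
left. Thus $x^*\in Z$ for only a fraction $O(N^{-8})$ of the choices of codes.
Now add over the relations. \done

We fix such codes. A relation that holds at $x^*$ is then an identity, and it
continues analytically along any path on which the radii in it stay positive
and finite.

\section{The possible sequences around a disc}

The aim of this section is to show that a disc that is not special can only be
surrounded by a true sequence. We deform the configuration and see which
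identities survive. We begin with four lemmas.

\begin{lemma}\label{split}
Suppose that the curvatures are polynomials in some real variables, and that a
sum of terms $\pm\theta$ is constant on an open set. Group the terms by the class
of $Q$ modulo squares of complex rational functions. Then the sum over each
group is constant.
\end{lemma}

\pf By (\ref{theta}), $d\theta$ is a rational form divided by $\sqrt Q$. Square
roots from different classes are linearly independent over the rational
functions. \done

For a disc $D$ with center $c$ and radius $\rho$, let
$k_D(\zeta)=(|\zeta-c|^2-\rho^2)/\rho$. This is the curvature of $D$ after
inversion at the point $\zeta$.

\begin{lemma}\label{mob}
Let $y$ be an interior disc, and let $D_1,\dots,D_m$ be a cyclic list of discs,
all in a M\"obius image of a room. Let $\mu_i\ge0$, and suppose that
\[
\sum_i\theta(k_y;\mu_ik_{D_i},\mu_{i+1}k_{D_{i+1}})=2\pi
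\]
for all $\zeta$ in an open set outside these discs. Then either $D_i=y$
whenever $\mu_i>0$, or all $\mu_i=1$ and the $D_i$ are the sequence around $y$.
\end{lemma}

\pf Write $k=k_y$ and $x_i=\mu_ik_{D_i}$. Each $Q$ is a real polynomial of
bidegree $(2,2)$ in $(\zeta,\bar\zeta)$, which we regard as bihomogeneous. Its
largest square factor is invariant under conjugation, so $Q$ is a square or is
square-free. The square-free $Q$ in one class are therefore positive multiples
of a single $Q_0$. Their angles are all increasing functions of the nonconstant
function $k/\sqrt{Q_0}$. This contradicts lemma \ref{split}. So each $Q$ equals
$\Lambda^2$, with $\Lambda$ real of bidegree $(1,1)$.

Regard $k,x_i,\Lambda$ as linear forms in
$(|\zeta|^2,{\rm Re}\,\zeta,{\rm Im}\,\zeta,1)$. Then $Q-\Lambda^2$ is a
multiple of the nondegenerate quadratic form that relates these four
coordinates. If the multiple is zero, then $(k+x_i)(k+x_{i+1})=k^2+\Lambda^2$
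identically, and so $x_i$ and $x_{i+1}$ are multiples of $k$. Otherwise
$k,x_i,x_{i+1},\Lambda$ are independent. In the dual quadratic form, the Gram
matrix of $k,x_i,x_{i+1}$ is then proportional to the inverse of the matrix of
$Q$. This inverse has $-1$ on the diagonal and $1$ elsewhere. All forms $k_D$
have the same norm, so $\mu_i=\mu_{i+1}=1$ and the three discs are mutually
tangent. Consecutive pairs overlap, so the same alternative holds for every $i$.

In the second alternative each pair $D_i,D_{i+1}$ is consecutive around $y$. Let
$t,t'$ be its points of contact with $y$, in counterclockwise order. Its angle
is a constant plus $2\arg(t-\zeta)-2\arg(t'-\zeta)$. The sum is constant only if
all consecutive pairs around $y$ occur equally often. Since it is $2\pi$, each
occurs once. \done

For a placement $g$ let $\lambda_g=|g'|$ be its local scale factor.

\begin{lemma}\label{place}
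Let $g,\tilde g$ be placements of a room and let $c$ be one of its frames.
Suppose that $\lambda_g/\lambda_{\tilde g}$ has one and the same constant value
on the boundary of $c$, for all nearby positions of the frames. Then that value
is $1$. Either $g=\tilde g$, or $c$ is $E$, $E'$ or $\ell_1$ and the two placed
rooms are mirror images in $c$. In the latter case every disc of the room is
strictly smaller in one of the two placements, the same one for all discs.
\end{lemma}

\pf Let $i$ be the room, and let $S,\tilde S$ be its two positions. Suppose
$S\ne\tilde S$. By (O2), and because no room can be both first and last,
$S\cup\{i\}$ is not the complement of $\tilde S$. After exchanging the two if
necessary, we can therefore vary $\omega_{\tilde S}$ while $w,\omega_S$ and
$\omega_i$ stay fixed. This changes $\lambda_{\tilde g}$ but not $\lambda_g$,
since no pole is a fixed point of the rotations. So $S=\tilde S$.

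A scale factor is constant or inversely proportional to the squared distance to
the pole. So the two poles are equal or are inverse points with respect to $c$.
They lie in the list (\ref{poles}) or in its counterpart on the right. Equal
poles give equal placements. The frames $p_S$ and $z$ have centers strictly
between the two walls, and no two poles are symmetric about height $2$. So
distinct poles can be inverse only for $c=E,E',\ell_1$, and the placements are
then mirror images. Reflection in $c$ has scale factor $1$ on the circle, and
strictly less or greater than $1$ on its two sides. \done

\begin{lemma}\label{shrink}
If $\nu$ and then $N$ are large enough, the following holds for every connected
set $C$ of at most $100$ hubs in a room. There is a set of \emph{anchors},
consisting of no frame, one frame or two tangent frames. There is also a round
disc $U$ orthogonal to the anchors. It contains all discs that use only hubs of
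$C$, and its part outside the anchors lies in the octagonal hole $O$ bounded by
the frames.
\end{lemma}

\pf By continuity it is enough to treat the packing before the edges are opened.
Take concentric squares in the grid around $C$, with radii increasing in steps
of $2q$ up to $\nu q/4$. The boundary of a square of radius $\rho$ gives a chain
of $O(\rho)$ hubs. It is either closed or, with a rim hub added at each end,
runs from a frame to the same frame or the next one. The chains are disjoint,
and their type changes at most twice. So for large $\nu$ there is a family of
one type whose lengths $l_j$ have $\sum1/l_j$ as large as we like. The anchors
are the frames on which these chains end.

With at most one anchor, send a point inside the first chain to $0$ and a point
outside $\bar O$ to $\infty$. Take both on the boundary of the anchor if there
is one. If no disc centered at $0$ works, then after scaling every later chain
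meets the unit circle and has diameter at least $1$. With two anchors, make
them half-planes at distance $1$. If no half-plane orthogonal to them works,
then every later chain meets a common unit segment and has diameter at least
$1$. In either case, discard the boundedly many chains that have a disc of
radius at least $1$ near this circle or segment. The $j$th remaining chain
covers an area of at least a constant times $1/l_j$ in a fixed bounded region.
So $\sum1/l_j$ is bounded, a contradiction. (This is the length-area argument
of Rodin and Sullivan \cite{rs}.) \done

Let $f_t$, $t\ge0$, be M\"obius maps that preserve the anchors and contract $U$
into itself toward a point $\xi$. With at most one anchor they are hyperbolic,
and $\xi$ is any point of $U$, on the boundary of the anchor if there is one.
With two anchors they are parabolic, and $\xi$ is the point of tangency. One of
the two anchors is then a frame $z$, and by moving it we can make $\xi$ range
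over an arc of the other. No pole lies in $\bar O$, so all copies of the moving
discs keep positive radii, which tend to $0$. We call this \emph{shrinking $C$}.

Let $\hat D$ be the image of $D$ under a M\"obius map sending to $\infty$ the
repelling fixed point of $f_t$, or its only fixed point. The anchors become
half-planes. As $t\to\infty$,
\begin{equation}\label{asym}
\hbox{curvature of }gf_t(D)\ \sim\ A(t)\,\kappa(\hat D)/\lambda_g(\xi),
\end{equation}
where $A(t)\to\infty$ does not depend on $g$ or $D$.

Shrinking and (R2) show that a disc that uses a hub never has the same radius
as a coarse disc, or as a disc that uses a hub of another room. In particular
$r\neq r'$. Choose one name for each radius in $\R$, keeping the names by which
$r$ and $r'$ were defined.

\begin{proposition}\label{true}
In a compact packing with radii in $\R$ that contains $r$ and $r'$, every disc
that is not special is surrounded by a true sequence.
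\end{proposition}

\pf Call such a disc \emph{true}. Call a disc \emph{degenerate} if each of its
neighbors is coarse or has the same base as the disc itself. We first prove two
statements by induction on the radius of a disc $y$ that is not special. If $y$
is not a joint, it is true or degenerate. If $y$ is a joint, each neighbor is
coarse or is a copy of $y$ or of one of its two hubs.

\head{The relation at $y$:}
At most six neighbors are as large as $y$. A smaller neighbor that is a true
interior disc has $y$ as a true neighbor, and it forces the next disc on each
side. By (P), such neighbors form arcs of the true sequence of $y$. If $y$ is
interior, these arcs end at discs that are not smaller than $y$, unless they
close up and $y$ is true. If $y$ is a rim hub, each is the whole arc between
its two neighbors on the rim. By induction, any other smaller neighbor is
special, or is a copy of $y$, or is a rim hub or joint next to the base of $y$.
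So the angles at $y$ give a relation (R1), which is an identity.

Take all corner hubs, and the hubs used by $y$ and by the listed discs. If $y$
is interior, add the hubs used by its true neighbors. If it is a rim hub, add
its two neighbors on the rim. We obtain at most $100$ hubs in each room. Split
them into connected \emph{components}. A \emph{cluster} is a connected component
of the chosen inner hubs, together with the chosen rim hubs adjacent to it. By
the choice of $q$, a cluster has at most two rim hubs, and if there are two they
are consecutive.

Any small motion of the frames and chosen hubs that keeps their unopened
tangencies extends to a motion in $X$. Indeed, the other inner hubs are free,
and the other rim hubs form chains along single frames that can be refitted one
disc at a time. The motion stays in $X_\Phi$ if each cluster moves by a
M\"obius map.

Shrink a component other than that of $y$. If it carried a listed disc, the sum
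of the angles would drop. So every listed disc is coarse or belongs to the
component of $y$.

\head{The limit:}
Now shrink the component of $y$. By (\ref{asym}) we get an identity in which a
coarse disc has curvature $0$. A disc $D$ in placement $g$ has curvature
$\mu\,\kappa(\hat D)$, where $\mu=\lambda_{g_0}(\xi)/\lambda_g(\xi)$ and $g_0$ is
the placement of $y$. The identity holds for all allowed $\xi$, all nearby
frames, and all small motions of the component as above. In this picture the rim
hubs rest on half-planes, and their radii can be varied independently, up to a
common scale.

Consider a cluster that does not carry $y$ as an interior disc. It has one or two
rim hubs, resting on a half-plane $c$. If it has one, push it toward the point
where that hub touches $c$ by parabolic maps. If it has two, push it in the same
way toward the point where they touch each other, in the direction away from $c$.
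Its interior discs stay outside $c$ and their radii tend to $0$, while all rim
hubs stay fixed. So none of these interior discs is listed.

Define the \emph{core} as follows. It consists of the rim hubs in the cluster of
$y$ if $y$ is interior, of $y$ and its two neighbors on the rim if $y$ is a rim
hub, and of the two hubs of $y$ if $y$ is a joint. Increase the curvature of a rim
hub outside the core. By (\ref{joint}) this increases the curvature of every disc
that uses it. So no listed disc uses it. This proves the statement for joints.

\head{Interior discs:}
We may replace the cluster of $y$ by any nearby M\"obius image and then refit the
half-planes. So the identity holds with $\kappa(\hat D)$ replaced by
$k_{\hat D}(\zeta)$, for all large $\zeta$.

Suppose that the joint of two core hubs $h,h'$ is listed. Its curvature is
$\mu\bigl(\tfrac12(k_h+k_{h'})+\sqrt{2k_hk_{h'}}\bigr)$. Move $\zeta$ through the
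half-plane, into the hole between it, $h$ and $h'$, and on to a point of the
boundary of $h$. There $k_h$ has a simple zero and the other $k_D$ are positive.
In the expansion of each angle the coefficient of $\sqrt{k_h}$ is at most $0$, and
it is negative for the angles next to the joint. This is impossible.

The only other joint that can be listed is the one between a corner hub, a frame
$z$ and a mirror. By (\ref{joint}) it has half the curvature of that hub. So lemma
\ref{mob} applies, with the arcs written out disc by disc. In its first
alternative $y$ is degenerate. In the second, the neighbors are the true ones up
to their placements, and each has $\mu=1$. A corner joint in place of its hub would
need $\mu=2$. These values hold for all $\xi$ and all nearby frames. By lemma
\ref{place} there is no corner joint, and each neighbor has the placement of $y$
or its mirror image in the anchor on which $\xi$ moves. Neighbors of the second
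kind would all be too small or all too large for the angles to add up to $2\pi$.
So $y$ is true.

\head{Rim hubs:}
In the limit give $y$ curvature $1$, and give its neighbors $y',y''$ on the rim
curvatures $\beta^2,\tilde\beta^2$. The joint of $y$ and $y'$ has curvature
$J=\tfrac12(1+2\sqrt2\beta+\beta^2)$. The listed curvatures that depend on $\beta$
have the form $\mu\beta^2$ or $\mu J$. They increase with $\beta$ and do not depend
on $\tilde\beta$. If the arc through the room is absent, then nothing listed can
depend on $\beta$ or $\tilde\beta$, and $y$ is degenerate.

The angle of that arc is $2\pi-\theta(1;\beta^2,0)-\theta(1;0,\tilde\beta^2)$.
Letting $\beta,\tilde\beta\to\infty$ shows that the arc occurs at most once. If it
occurs, the remaining angles lead from $y'$ to $y''$ and satisfy
\begin{equation}\label{gap}
\sum\theta=\theta(1;\beta^2,0)+\theta(1;0,\tilde\beta^2).
\end{equation}
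Fix $\tilde\beta$. Each term on the left is constant or decreasing in $\beta$, and
the $Q$ on the right are squares. By lemma \ref{split}, every $Q$ on the left is a
square in $\mathbb C[\beta]$.

Let $x$ be the curvature that follows $y'$. Then $Q=\beta^2+x(1+\beta^2)$. This is
a square for $x=0$, but not for a positive constant or for $x=\mu\beta^2$. For
$x=\mu J$ we have $Q/\beta^2=1+\tfrac12\mu\tau(\tau+2\sqrt2)$ with
$\tau=\beta+1/\beta$, and $Q$ is a square only if $\mu=1$.

If $x=J$, let $x'$ be the next curvature, so that $Q=J+x'(1+J)$. This is not a
square for $x'=0$ or $x'=\mu J$. For a positive constant it is a square only if
$x'=1$. Finally, suppose $x'=\mu\beta^2$. As $\beta$ goes from $0$ to $\infty$, the
first two angles then each decrease by $\theta(1;0,1/2)>\pi/2$. This is
impossible, since the right side of (\ref{gap}) decreases only by $\pi$.

So the sequence begins $\beta^2,0$ or $\beta^2,J,1$. In both cases these angles
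already add up to $\theta(1;\beta^2,0)$. The same holds at the other end, and
nothing is left for further angles. In the first case a single coarse disc is
tangent to $y',y,y''$, and so it is the frame. In the second case we have a joint, a
copy of $y$ and a joint, all with $\mu=1$. By lemma \ref{place} the joints have
their true radii. The disc between them must then be the mirror image of $y$. So
$y$ is true, and the induction is complete.

\head{Degenerate discs:}
Suppose that $y$ is degenerate and is not a joint. Its neighbors with the same base
are not true, so they are degenerate too. Consider the connected set of degenerate
discs with this base that contains $y$. Shrink the component of the base until all
its copies have become smaller. In our set take a disc whose radius has been
multiplied by the least factor. No neighbor has become smaller relative to it, and
a coarse neighbor has become strictly larger. Since its angles still add up to
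$2\pi$, all its neighbors lie in the set and have the same factor. Repeating this,
we find that the set is the whole packing. But $r$ and $r'$ have different bases.

So all interior discs, and all rim hubs that are not corner hubs, are true. A joint
that is not special and touches a hub is therefore true. Any other such joint is
degenerate, and the same argument excludes it. \done

\section{The compact packings}

Let $P$ be a compact packing with radii in $\R$ that contains $r$ and $r'$. We will
show that it is made of columns that form a tiling. Small holes in these columns
may be filled differently from the model, but this will not matter.

By proposition \ref{true}, a disc that is not special forces all the hubs, links and
plugs of a placed room. For each frame of that room, $P$ contains either the frame or
the mirror image of the room in it. In the first case the radius of the frame is, as a
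function on $X$, the radius of a coarse disc. By lemma \ref{place}, the second case
arises only for $E,E',\ell_1,\ell_2$.

\head{Passing a frame $p_S$:}
Let $p=\gamma_j(p_S)$ be a frame of a room in $P$, with $S\ne\emptyset,I$. Its radius
depends on $w$ and $\omega_S$ and decreases with $j$. By (O2) and (R2), every room that
has $p$ as a frame has it with the same $S$ and $j$.

Such a room occupies a sector at $p$, which we call its \emph{page}. The page lies
between the rays to the points where $p$ touches the copies of $E$ and $E'$. On each
ray there is a neighbor of $p$, namely the frame itself or the mirror image of $p$. The
page has angle $\Theta$ if the room comes before $p_S$, and $2\pi-\Theta$ if it comes
after. All neighbors of $p$ outside pages are special.

A page could meet another only by lying in one of its two ends, between a corner hub and
a bounding ray. This would give a relation (R3) in which the angle of the end is a sum
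containing the angle of a page. Shrink the components of the special discs, and then
slide the frames $z$ into their cusps. The first angle tends to $0$ and the second does
not change. So pages do not overlap, and
\begin{equation}\label{pages}
m_-\Theta+m_+(2\pi-\Theta)+\sum\theta=2\pi ,
\end{equation}
where $m_\pm$ count the two kinds of page. We will show that $m_-=m_+$.

Apply the same two limits to (\ref{pages}). This removes every $\theta$ that involves a
hub or a frame $z$. Suppose that a remaining $\theta$ involves a copy of $p_{S'}$ with
$S'\neq S,\emptyset,I$. By (O2) there are rooms $i,i'$ that are separated by $S'$ but
not by $S$. Measure the $\omega$'s in units of the angle between two tangent discs that
touch both $E$ and $E'$. As $w\to2$, their sum tends to infinity and the rotations tend
to parabolic maps. Let $w\to2$ with $\omega_i\to\infty$ and the other $\omega$'s fixed.
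All frames $p$ then have positive limiting radii. Let $w\to2$ instead with both
$\omega_i,\omega_{i'}\to\infty$. The frames whose positions separate $i$ from $i'$ now
shrink to points, and the others have the same limits as before. The left side of
(\ref{pages}) is smaller in the second limit, a contradiction.

What remains of (\ref{pages}) depends only on $w$ and on the height of $p_S$. Continue it
to $w=2\cos\varphi$, with $\varphi>0$ small, so that $E$ and $E'$ overlap. Then shrink
$p_S$ to the upper point $\xi=(\cos\varphi,1+\sin\varphi)$ where their boundaries cross.
The angle $\Theta$ tends to $\pi-2\varphi$. The curvatures in $\sum\theta$, relative to
that of $p$, tend to $0$ or to ratios of the numbers $|\gamma_j'(\xi)|$. No pole lies on
the boundary of $E$. So the limit of $\sum\theta$ is an analytic and periodic function of
$\varphi$ on the whole real line. The term linear in $\varphi$ must then vanish, which
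gives $m_-=m_+$.

Hence there is exactly one page of each kind, and they share their bounding discs. So the
room on the other side of $p$ is present, possibly flipped.

\head{Columns:}
It follows that every room belongs to a copy of a whole cell, whose order is made of steps.
In the copy under $\gamma_j$ with $j\ge1$, the frame bounded by $C_j$ is the outside of that
circle. It cannot be a disc of $P$, so the copy under $\gamma_{j-1}$ is present. Thus every
room comes from a cell with $j=0$.

For such a cell $\ell_1$ and $\ell_2$ are half-planes, so its first and last rooms are
reflected across them. We obtain an infinite stack of cells. By (O1), their first rooms are a
column of tiles, each facing the way its room is flipped.

The disc bounded by $C_j$ with $j$ odd is never present, since the curvatures (\ref{wall})
are even. So each cell has copies under $\gamma_1,\dots,\gamma_{k-1}$ for some even $k$,
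ending with the disc bounded by $C_k$. All these copies have the same first room. By lemma
\ref{place} the discs $\gamma_j(\ell_2)$ with $j\ge1$ are present. The same holds on the right.
So the stack lies between two straight walls of the form (\ref{wall}). We call the closed strip
between their center lines a column of $P$.

The hubs, interior discs and frames $p$ of a column form a connected set. It is unbounded in
both directions, it touches both walls, and it contains no disc with the radius of a wall disc.
So no wall can enter the interior of a column.

\head{Labels:}
Consider the point where a line $\ell_1$ meets a wall. Let $k,k'$ be the curvatures of the wall
discs above and below it. Let $a$ be the first room at this line, and $m$ its label on this
side. We claim that $k=k'=2^m$.

The two wall discs and $k+k'$ copies of a frame $z$ of room $a$ enclose a bounded hole. A room in
this hole would bring an infinite column with it, so all discs in the hole are special. Move $z$
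along $E$ and $\ell_1$, with a parameter $t$. The boundary of the hole moves by parabolic maps. By
(R3), the named radii inside still satisfy the angle conditions as $t$ and the other coordinates
vary. Boundary radii determine interior radii \cite{ste}. So each disc in the hole has, as a
function on $X$, the radius of its parabolic image.

Let $D$ be the disc in the hole that touches both wall discs. Its radius depends on $t$ alone. The
only named discs with this property are the copies of $z$ on this side in position $\emptyset$, and
the discs of their fan, which has width $2^{m+1}$. All other discs that depend on $t$ also depend
on $w$, on some $\omega_S$ or on a hub.

Invert at the point so that $C_j$ becomes the line at height $j$. A disc that has center $(t+x,h)$
and radius $\rho$ in this picture has true curvature $((t+x)^2+h^2-\rho^2)/2\rho$. This function of
$t$ determines $\rho$ and $|h|$. For $D$ we have $\rho=(k+k')/2$ and $|h|=|k-k'|/2<\rho$. The only
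discs of the fan with $|h|<\rho$ are the joints along $\ell_1$, which have $h=0$. By (\ref{fan}), the
only one with integer radius has $\rho=2^m$. This proves the claim.

\head{Passing a wall:}
A disc that lies in no column is special, and its neighbors lie in no column or on walls. By (R3) the
angles around it add up to $2\pi$ identically. Take any motion in $X$. The logarithmic derivatives of
the radii of these discs take finitely many values, and those of wall discs are $0$. At a positive
maximum or a negative minimum, all neighbors would have the same value, by (\ref{theta}). This would
propagate to a wall, which is impossible. So all these radii are constant, and their curvatures are among
the numbers (\ref{wall}).

Now let $W$ be a wall of a column, and suppose that it shows the label $M$. Put $k=2^M$. Then $W$ contains
a disc $e$ of curvature $k(k-1)$, which is the smallest wall disc in $\R$. Its neighbors on $W$ have
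curvatures $k$ and $(k-1)(k-2)$. Suppose that $e$ does not lie on the wall of a column on the other side of
$W$. Then its neighbors on that side have curvatures from (\ref{wall}), and the angles there add up to $\pi$.
Each angle is less than $\pi$ and at least $\pi/3$, and those next to $W$ exceed $\pi/3$. So there is exactly
one such neighbor. If its curvature is $x$, then (\ref{theta}) gives
\[
\frac{k^2(k-1)^2}{k(k-1)+x}\left(\frac1{k^2}+\frac1{2(k-1)^2}\right)=1,
\qquad\hbox{so}\qquad x=\frac{k^2}{2}-k+1 .
\]
This number is odd, whereas all numbers in (\ref{wall}) are even. Hence there is a column on the other side,
with the same wall $W$. It has the same lines and the same labels along $W$, and so its other wall also shows
$M$.

The column containing $r$ contains the tile $a_0$, and both its walls show $M$. Starting from it, we cover the
plane by columns with matching labels. One of them contains $r'$ and hence the tile $a_1$. This is the required
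tiling.

\head{Computing the radii:}
For given codes, $x^*$ is the unique normalized packing with a given contact graph. So the radii in $\R$ are
algebraic and can be computed. The proof used only property (P) and the conclusions of lemmas \ref{generic} and
\ref{shrink}. For given codes there are finitely many relations to check. All these conditions are first order
statements about real algebraic numbers, so Tarski's algorithm decides them. We try the codes in turn until the
conditions hold, and lemma \ref{generic} guarantees that this search ends. The proof of theorem \ref{sim} is
complete.

\end{document}
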